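\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\bP{\mathbb{P}}
\def\O{\mathcal{O}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\cZ{\mathcal{Z}}
\def\Spec{\mathrm{Spec}\,}
\def\Res{\mathrm{Res}}
\def\Aut{\mathrm{Aut}}
\def\Jac{\mathrm{Jac}}
\def\dv{\mathrm{div}}

\title{Decidable rings of integers in fields that are not large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A field is {\em large} if each smooth curve over it has either no rational points
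or infinitely many.  Mazur and Rubin asked whether Hilbert's Tenth Problem can have a
positive answer over the ring of integers of a field of algebraic numbers that is not large.
Assuming the Bombieri--Lang conjecture and an algorithmic form of Mordell's conjecture
for one curve, we show that it can, and that the entire first-order theory of the ring
can be decidable.  For algebraic extensions of $\F_p(t)$ we prove the same statement
unconditionally.
\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
A field $K$ is {\em large}, in the sense of Pop \cite{pop}, if a smooth curve over $K$
with one $K$-rational point always has infinitely many.

If $K$ is algebraic over $\Q$ or over $\F_p(t)$, let $\O_K$ be the integral closure
in $K$ of $\Z$ or of $\F_p[t]$, respectively.  We call $\O_K$ {\em decidable} if $K$ is a
computable subset of the algebraic closure, and there is an algorithm that determines
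the truth in $\O_K$ of every first-order sentence with coefficients in $\O_K$.
\end{defn}

Over a decidable ring, Hilbert's Tenth Problem has a positive answer.
Rumely \cite{rumely} obtained such an answer for the ring of all algebraic integers, and
van den Dries \cite{vdd} showed that this ring is decidable.  Their results have been
carried over to function fields \cite{dm} and to many smaller rings \cite{ps2,jr,darniere}.
In all the examples known to us, the field of fractions satisfies a local-global principle
for rational points, and is large.

Failure of largeness has instead been associated with undecidability.  A field
$K \subset \bar\Q$ is called {\em big} if every positive integer divides the degree of some
number field inside $K$.  When $K$ is not big, or is abelian over $\Q$, the ring $\O_K$ is
undecidable \cite{mrs1,mrs2}.  Mazur and Rubin \cite{mr} constructed big fields that are not
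large, including some for which Hilbert's Tenth Problem over $\O_K$ has a negative answer.
They closed their paper by asking whether the answer can ever be positive when $K$ is
not large.

We answer this question unconditionally for function fields, and conditionally for number fields.

\begin{thm}
\label{mainF}
For every prime $p$ there is a perfect algebraic extension $K$ of $\F_p(t)$ such that
$K$ is not large and $\O_K$ is decidable.
\end{thm}

\begin{conj}[Bombieri--Lang]
\label{BL}
If $Y$ is a variety of general type and positive dimension over a number field $F$,
then $Y(F)$ is not Zariski dense in $Y$.
\end{conj}

\begin{thm}
\label{mainN}
Assume Conjecture \ref{BL}.  Let $C$ be a smooth projective curve over $\Q$, of genus at
least $2$, with a rational point.  There is a big field $K \subset \bar\Q$ such that:
\begin{enumerate}
\item
$C(K) = C(\Q)$, so $K$ is not large,
\item
$\O_K$ is decidable relative to an oracle that tells, for each number field $L$,
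whether $C(L) = C(\Q)$.
\end{enumerate}
In particular, if $C(L)$ can be computed from $L$ for one such curve $C$, then the
question of Mazur and Rubin has a positive answer.
\end{thm}

The sets $C(L)$ are computable if heights on $C(L)$ are bounded by some computable function
of the discriminant of $L$.  By Alp\"oge and Lawrence \cite{al}, they are also computable
if the Hodge, Tate and Fontaine--Mazur conjectures hold.  It is reported in \cite{ann} that
in December 2026 Alp\"oge announced a proof, with a colleague, of Vojta's conjecture and of
Conjecture \ref{BL}.  We have not seen that proof, and we treat Conjecture \ref{BL} as a hypothesis.

Our fields satisfy Rumely's principle for exactly those curves that do not map onto a fixed
curve $C$.  The idea of excluding one curve and allowing all others is due to
Johnson and Ye \cite{jy}, who used it to construct an infinite decidable field that is not large.
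Their field is obtained by adjoining generic points, and contains no irrational algebraic
numbers.  Here every point we adjoin must be algebraic and integral.  We therefore need a
Diophantine stability theorem for fields generated by integral points on an arbitrary curve.
This is Theorem \ref{stab}, which is proved in Sections \ref{int} through \ref{nf}.
In Section \ref{ax} we find a complete set of axioms for the resulting rings.

\section{Skolem data}

A {\em curve} will always be smooth and geometrically integral, and its genus is that of
its completion.  We treat two cases together.

In the {\em number field case}, $F_0 := \Q$, the curve $C$ is as in Theorem \ref{mainN},
and $q := 1$.

In the {\em function field case}, $k := \bar\F_p$ and $F_0$ is the perfect closure of $k(t)$.
Fix a projective curve $C_0$ of genus $2$ over a finite field $\F_q \subset k$, with ordinary
Jacobian, and let $\iota$ be its hyperelliptic involution.  Let $t'$ be a root of $X^2+X-t$,
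and let $C$ be the twist of $C_0$ by $\iota$ and the quadratic extension $k(t')/k(t)$.
Thus if $M \supset k(t)$ and $t' \notin M$, then
\begin{equation}
\label{twist}
C(M) = \{P \in C_0(M(t')) : \bar P = \iota P\},
\end{equation}
where $\bar P$ is the conjugate of $P$ over $M$.  Since $k(t')$ is a rational function field,
$C(F_0)$ is the set of fixed points of $\iota$.

In both cases $F_0$ is perfect, and $C(F_0)$ is finite and nonempty.

\begin{defn}
A field $M \supset F_0$ is {\em stable} if $C(M) = C(F_0)$.
A curve $U$ over $M$ is {\em $C$-free} if there is no nonconstant map $U \to C$ defined
over $M$, that is, if $C(M(U)) = C(M)$.
\end{defn}

A stable field is not large.  We will often use the fact that a curve of positive genus
acquires no new points over a purely transcendental extension.

\begin{lem}
\label{maps}
Suppose $M \supset F_0$ is perfect and $U$ is a curve of genus $g$ over $M$.
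\begin{enumerate}
\item
If $U$ is not $C$-free, there is a nonconstant map $U \to C$ over $M$ of degree at most $qg$.
\item
There are only finitely many nonconstant maps $U \to C$ of each degree.
\item
If $U$ is $C$-free and $M$ is algebraically closed in a field $N$, then $U$ is $C$-free over $N$.
\end{enumerate}
\end{lem}

\begin{proof}
A separable map has degree less than $g$, by the Hurwitz formula.  In the function field case
the $q$-power Frobenius of $C_0$ commutes with $\iota$, so it gives a purely inseparable map
$C \to C$ of degree $q$.  Every map $U \to C$ of inseparable degree at least $q$ factors
through this one.  This proves (i).

Assertion (ii) is the theorem of de Franchis and Severi on separable maps \cite{samuel},
applied to $U$ and its Frobenius twists.  It shows that the scheme of nonconstant maps from
the completion of $U$ to $C$ has dimension zero, and (iii) follows.
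\end{proof}

If $F$ is algebraic over $F_0$, a {\em place} of $F$ will mean a valuation $|\cdot|$ of $F$
whose ring contains $\O_F$.  We include the trivial valuation.  A {\em condition}
$\theta(z_1,\ldots,z_n)$ is a Boolean combination of inequalities $|z_i| \le |z_j|$.

\begin{defn}
\label{datum}
Suppose $F$ is algebraic over $F_0$.  A {\em Skolem datum} $\D$ over $F$ consists of an affine
curve $U$ over $F$, a connected finite \'etale cover $U' \to U$, a tuple
$f = (f_1,\ldots,f_n)$ of units on $U$, and conditions $\theta_0,\ldots,\theta_r$, such that
\begin{itemize}
\item[(a)]
$\theta_0(1,\ldots,1)$ is true,
\item[(b)]
for every nontrivial place of $\bar F_0$, there is an $x \in U(\bar F_0)$ such that
$\theta_0(f(x))$ holds at that place,
\item[(c)]
for each $j \ge 1$, there are an $x \in U(\bar F_0)$ and a nontrivial place of $\bar F_0$
at which both $\theta_0(f(x))$ and $\theta_j(f(x))$ hold.
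\end{itemize}
The cover $U'$ need not be geometrically connected.  We say that $\D$ is {\em $C$-free} if $U$ is.

A {\em solution} of $\D$ over an algebraic extension $L$ of $F$ is a point $x \in U(L)$ such that
$\theta_0(f(x))$ holds at every place of $L$, each $\theta_j(f(x))$ with $j \ge 1$ holds at
some place of $L$, and the fiber $U' \times_{U,x} \Spec L$ is connected.
\end{defn}

\begin{defn}
An algebraic extension $K$ of $F_0$ is {\em $C$-closed} if it is stable and every $C$-free
Skolem datum over $K$ has a solution over $K$.
\end{defn}

The following theorem will let us build $C$-closed fields one step at a time.

\begin{thm}
\label{stab}
In the number field case assume Conjecture \ref{BL}.  If $F$ is a stable finite extension of
$F_0$, then every $C$-free Skolem datum over $F$ has a solution over a stable finite
extension of $F$.
\end{thm}

For the next three sections fix $F$ and a datum $\D$ as in Theorem \ref{stab}, and let $V$ be the
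completion of $U$.

\section{Integral divisors}
\label{int}

We use Rumely's theorem in the following form.

\begin{thm}[Rumely \cite{rumely}; Moret-Bailly, Th\'eor\`eme 1.3 of \cite{mb}]
\label{rum}
Let $F_1$ be a finite extension of $\Q$ or $\F_p(t)$, let $\Sigma$ be a finite set of maximal
ideals of $\O_{F_1}$, and let $R$ be the ring of $\Sigma$-integers.  Let $\mathcal U$ be a smooth
affine $R$-scheme with nonempty fibers and geometrically integral generic fiber.
For each $v \in \Sigma$ let $\Omega_v$ be a nonempty, open, Galois-stable subset of
$\mathcal U(\bar F_{1,v})$.  Then $\mathcal U$ has a point over the integral closure of $R$ in
$\bar F_1$ whose image under every $F_1$-embedding $\bar F_1 \to \bar F_{1,v}$, with
$v \in \Sigma$, lies in $\Omega_v$.
\end{thm}

(The theorem is stated in \cite{mb} for open sets of points over a finite Galois extension of
$F_{1,v}$.  Such points are dense in $\mathcal U(\bar F_{1,v})$.)

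As in \cite{mb}, one can move integral points in a linear system.

\begin{prop}
\label{family}
There are a nonzero effective divisor $D$ on $V$ and functions $\psi_1,\ldots,\psi_s \in F(V)$,
each with polar divisor $D$, whose ratios generate $F(V)$ over $F$, such that for every
$a \in \O_F^s$ the effective divisor
$$
D_a := D + \dv(1 + a_1\psi_1 + \cdots + a_s\psi_s)
$$
has the following properties:
\begin{enumerate}
\item
every geometric point $x$ of $D_a$ lies in $U$, and $\theta_0(f(x))$ holds at every place,
\item
for each $j \ge 1$ there is a geometric point $x$ of $D_a$ such that $\theta_j(f(x))$ holds at
some place.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a global field $F_1 \subset F$ over which $U$ and $f$ are defined.  Choose $\Sigma$ and a
model $\mathcal U$ of $U$ as in Theorem \ref{rum}, so that the $f_i$ are units on $\mathcal U$ and
$\Sigma$ contains the prime $v_j$ below the place in Definition \ref{datum}(c) for each $j \ge 1$.
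The functions $|f_i|_v$ are locally constant, so
$$
\Omega_v := \{x \in U(\bar F_{1,v}) : \text{$\theta_0(f(x))$ holds}\}
$$
is open and Galois-stable.  It is nonempty by (b).  Let $x_0$ be a point given by
Theorem \ref{rum}.  At places not above $\Sigma$ all $f_i(x_0)$ are units, so by (a) the condition
$\theta_0(f(x_0))$ holds everywhere.  Repeating this with $\Omega_{v_j}$ cut down by $\theta_j$,
we get points $x_j$ such that $\theta_0(f(x_j))$ holds everywhere and $\theta_j(f(x_j))$ holds
above $v_j$.

Let $D_1$ be the reduced divisor formed by the $F$-conjugates of $x_0,\ldots,x_r$, and let
$B := V - U$.  Let $D$ be a multiple of $D_1$ such that $D - B$ is very ample.  Since $F$ is
infinite, $H^0(V,\O(D-B))$ has a basis $\psi_1,\ldots,\psi_s$ of functions with polar divisor exactly
$D$.  Their ratios generate $F(V)$.  They vanish on $B$, so every $D_a$ is contained in $U$.

Let $F_2 \supset F_1$ be a global field over which $V$, the $\psi_i$, and the points of $B$ and $D$
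are defined.  There is a finite set $\Sigma_2$ of primes of $\O_{F_2}$, containing those above
$\Sigma$, outside which $V$ has good reduction, the reductions of $B$ and $D$ are disjoint, and
the divisors of the $f_i$ and $\psi_i$ have no vertical components.
Consider a nontrivial place not above $\Sigma_2$.  If a point $x$ reduces into $B$, then
$x \notin D$ and $|\psi_i(x)| < 1$ for every $i$, so $x \notin D_a$.  Hence all $f_i(x)$ are units
when $x \in D_a$, and $\theta_0(f(x))$ holds by (a).  It holds at the trivial place for the same reason.

Now let $v \in \Sigma_2$.  By continuity of roots, as $a$ tends to $0$ in $\bar F_{2,v}^s$ every point
of $D_a$ approaches a point of $D$, and every point of $D$ is approached.  The truth values of the
$\theta_j(f(x))$ are locally constant.  So (i) and (ii) hold whenever $a \in N\O_F^s$, for a
sufficiently divisible nonzero $N$ in $\Z$ or $\F_p[t]$.  Replace each $\psi_i$ by $N\psi_i$.
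\end{proof}

To prove Theorem \ref{stab} it is now enough to find $a \in \O_F^s$ such that
\begin{equation}
\label{goal}
\parbox{0.8\textwidth}{$D_a$ is supported at a single closed point $x$, the fiber of $U'$ above
$x$ is connected, and $F(x)$ is stable.}
\end{equation}

\section{Function fields}
\label{ff}

In this section we are in the function field case.  Suppose $Y$ is a variety over $k$ whose function
field contains $k(t)$ but not $t'$, and $Y'$ is its double cover obtained by adjoining $t'$.
Call a rational map $Y' \dashrightarrow C_0$ {\em odd} if it carries the involution of $Y'$ to $\iota$.
Applying a power of Frobenius to the points in \eqref{twist}, we see that
\begin{equation}
\label{odd}
\parbox{0.8\textwidth}{the perfect closure of $k(Y)$ is stable if and only if every odd rational map
$Y' \dashrightarrow C_0$ is constant.}
\end{equation}
The proofs of Lemma \ref{maps}(i,ii) apply equally to odd maps from a curve with an involution to $C_0$.

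Write $F$ as the perfect closure of a finite extension $F_1$ of $k(t)$ over which $V$, $U$, $U'$ and the
$\psi_i$ are defined.  Since $F$ is stable and $C_0(k)$ is infinite, $t' \notin F$.
Let $b_1 = 1, b_2, \ldots$ be finitely many generators of the $k$-algebra $\O_{F_1}$, and let
$h_1,\ldots,h_m$ be the products $b_j\psi_i$.  Their ratios generate $F_1(V)$ over $k$.
We can therefore choose a smooth affine surface $S$ over $k$, with function field $F_1(V)$, such that
\begin{itemize}
\item
$S$ maps to $\Spec \O_{F_1}$, with generic fiber an open subset of $U - D$,
\item
the $h_i$ are regular with no common zero, and $(h_1:\cdots:h_m)$ is an immersion of $S$ in $\bP^{m-1}$,
\item
$t'$ and $U'$ define connected finite \'etale covers $S'$ and $S''$ of $S$.
\end{itemize}
Since $C(F(V)) = C(F) = C(F_0)$, every odd rational map $S' \dashrightarrow C_0$ is constant.

For $\lambda$ in $\Lambda := \A^m$, let $S_\lambda \subset S$ be the zero locus of $1 + \sum \lambda_i h_i$,
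and let $S'_\lambda$ and $S''_\lambda$ be its inverse images.  By Bertini's theorem
\cite[Th\'eor\`eme I.6.3]{jou}, all three are smooth and geometrically irreducible for $\lambda$ in
a dense open set $W \subset \Lambda$.  Shrinking $W$, we may suppose that over a finite radicial cover
of $W$ the completions $Y_\lambda$ of the $S'_\lambda$ form a smooth projective family with an involution.
Fix a prime $\ell \ne p$.  The $(-1)$-eigenspaces of the involution on
$H^1(Y_\lambda,\bar\Q_\ell)$ form a lisse sheaf $\G$ on $W$.

All of this is defined over a finite extension of $\F_q$, and $\G$ is pure of weight $1$.
By Deligne \cite[3.4.1]{weil2} it is geometrically semisimple, so
$$
\G = \G_0 \oplus \G_1,
$$
where $\G_0$ is geometrically constant and $\G_1$ has no geometrically trivial constituent.
The next lemma is a form of the irreducibility of vanishing cycles.  We prove it by the second moment
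criterion used by Katz \cite{katz}.

\begin{lem}
\label{irr}
The sheaf $\G_1$ is zero or geometrically irreducible.
\end{lem}

\begin{proof}
Let $\F_Q$ be a finite field containing the field of definition.  For $y \in S(\F_Q)$, put $\chi(y) = 1$ if
$y$ lifts to $S'(\F_Q)$ and $\chi(y) = -1$ otherwise.  Define
$$
T(\lambda) := \sum_{y \in S_\lambda(\F_Q)} \chi(y) = |S'_\lambda(\F_Q)| - |S_\lambda(\F_Q)|.
$$
For $y \ne y'$ the vectors $(h_i(y))$ and $(h_i(y'))$ are linearly independent.  So if $\lambda$ is chosen
uniformly from $\F_Q^m$, the events $y \in S_\lambda$ have probability $1/Q$ and are pairwise independent.
Writing $\mu$ for the mean of $T$, we get
\begin{equation}
\label{var}
Q^{-m}\sum_{\lambda \in \F_Q^m} |T(\lambda) - \mu|^2 = |S(\F_Q)|\,\frac{Q-1}{Q^2} = Q + O(Q^{1/2}).
\end{equation}

Identify $\bar\Q_\ell$ with $\mathbb{C}$, and let $\tau(\lambda)$ be the trace of Frobenius on $\G_1$ at
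$\lambda \in W(\F_Q)$.  By the Lefschetz formula $T(\lambda) = c_Q - \tau(\lambda) + O(1)$, where $c_Q$ comes from
$\G_0$ and is independent of $\lambda$.  The trace formula and the bounds of \cite[3.3.1]{weil2} give
$$
Q^{-m}\sum_{\lambda \in W(\F_Q)} \tau(\lambda) = O(1), \qquad
Q^{-m}\sum_{\lambda \in W(\F_Q)} |\tau(\lambda)|^2 = e_Q\, Q + O(Q^{1/2}),
$$
where $e_Q$ is the trace of Frobenius on the space of geometric coinvariants of $\G_1 \otimes \G_1^\vee$.
By the first estimate, adding a constant to $\tau$ lowers its mean square by at most $O(1)$.
Comparison with \eqref{var} now gives $\limsup |e_Q| \le 1$.

The Frobenius eigenvalues on this space have absolute value $1$, so along a suitable sequence of $Q$ the
traces $e_Q$ tend to its dimension.  Hence the algebra of geometric endomorphisms of $\G_1$ has dimension
at most $1$.  Since $\G_1$ is geometrically semisimple, the lemma follows.
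\end{proof}

\begin{prop}
\label{noodd}
For all $\lambda$ in a dense open subset of $W(k)$, every odd map $Y_\lambda \to C_0$ is constant.
\end{prop}

\begin{proof}
Suppose not.  By Lemma \ref{maps}(i), for a Zariski dense set of $\lambda$ there is a nonconstant odd map
of bounded degree.  Such maps are parametrized by a scheme of finite type, so the geometric generic
fiber $Y$, over $\Omega := \overline{k(\Lambda)}$, has a nonconstant odd map $g : Y \to C_0$.
Let $\Pi := \Aut(\Omega/k(\Lambda))$.  By Lemma \ref{maps}(ii) the $\Pi$-orbit of $g$ is finite.
We claim that $\Pi$ fixes $g$.

Let $\sigma \in \Pi$, and consider the homomorphism
$$
\delta := (\sigma g)^* - g^* : \Jac(C_0) \to \Jac(Y).
$$
Suppose $\delta \ne 0$.  Since $\iota$ acts as $-1$ on $H^1(C_0,\bar\Q_\ell)$, the map $g^*$ takes this space
into the stalk $\G_\Omega$.  We have $(\sigma g)^*\xi = \sigma(g^*\xi)$ for every class $\xi$.
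So the image of $\delta$ on cohomology is a nonzero subspace of
$(\sigma-1)\G_\Omega \subset \G_{1,\Omega}$, and its elements have finite $\Pi$-orbits.
By Lemma \ref{irr}, it follows that the geometric monodromy group of $\G_1$ is finite.

Every Frobenius element normalizes this finite group.  Some power of it therefore centralizes the
group, and by Schur's lemma acts on $\G_1$ as a scalar.  Now spread out $g$ and $\sigma g$ and
specialize them at a closed point.  The image of the specialization of $\delta$ is a nonzero ordinary
abelian variety over a finite field, on whose Tate module a power of Frobenius is scalar.
This is impossible, because exactly half of its Frobenius eigenvalues are $p$-adic units.

Thus $\delta = 0$.  After embedding $C_0$ in its Jacobian, $g$ and $\sigma g$ differ by a translation
that preserves $C_0$.  Such a translation is zero, and the claim is proved.

It follows that $g$ is defined over the perfect closure of $k(\Lambda)$.  Composing with a power of Frobenius,
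we obtain a nonconstant odd rational map to $C_0$ from the variety
$\{(y,\lambda) \in S' \times \Lambda : y \in S'_\lambda\}$.  This variety is a bundle of affine spaces over
$S'$, so the map factors through $S'$.  But every odd map from $S'$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab} in the function field case]
For $\lambda \in k^m$ we have $\sum \lambda_i h_i = \sum a_i\psi_i$ with $a \in \O_{F_1}^s$.
For general $\lambda$, the divisor $D_a$ avoids the finitely many points of $V$ outside the generic fiber of
$S$.  (At points of $D$ this holds because $\psi_1$ has polar divisor $D$.)
Then $D_a$ is the generic fiber of the irreducible curve $S_\lambda$ over $\Spec\O_{F_1}$.
So over $F$ it is supported at one point $x$, and $F(x)$ is the perfect closure of $k(S_\lambda)$.
The fiber of $U'$ above $x$ is connected because $S''_\lambda$ is irreducible.
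We have $t' \notin F(x)$ because $S'_\lambda$ is irreducible, and $F(x)$ is stable by \eqref{odd} and
Proposition \ref{noodd}.  This is \eqref{goal}.
\end{proof}

\section{Number fields}
\label{nf}

In this section we are in the number field case, and $t$ is a coordinate on $\bP^1$.
We follow the strategy of Bresciani \cite{bres}, who deduced from Conjecture \ref{BL} a Hilbert
irreducibility theorem for families of varieties by pulling back until the total space has general type.
We need integral values of the parameter.  Our substitutions must therefore be polynomials, and we have to
allow total ramification at a fiber that may be singular.

\begin{lem}
\label{hilb}
Let $M$ be a Hilbertian field of characteristic zero, and consider a family of curves over an open subset
of $\A^n_M$.  If the generic fiber is $C$-free, then so are the fibers at all points of some Hilbert
subset of $M^n$.
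\end{lem}

\begin{proof}
Shrink the base so that the completions of the fibers form a smooth projective family.
Nonconstant maps from the fibers to $C$ have bounded degree.  By Lemma \ref{maps}(ii), after shrinking
again they are parametrized by a finite \'etale cover of the base, possibly empty.  By hypothesis no
component of this cover has degree $1$.  Take the points above which all components remain irreducible.
\end{proof}

Call $(V,\phi,\M)$ a {\em triple} if $V$ is a projective $C$-free curve over $F$, $\phi : V \to \bP^1$ is
nonconstant, and $\M$ is a finite extension of $F(V)$.  We use $\phi$ to view $F(t)$ inside $F(V)$.

\begin{lem}
\label{subst}
Let $(V,\phi,\M)$ be a triple and $e \ge 1$.  For infinitely many $c \in \O_F$, its base change by
$t = t_1^e + c$ is again a triple.
\end{lem}

\begin{proof}
If $\M/F(t)$ is unramified at $t = c$, then $t_1^e - (t-c)$ is irreducible over both $\M$ and $\bar F(V)$,
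by Eisenstein's criterion.  So the base change of $\M$ is a field, and the normalized base change of $V$ is
geometrically integral.  When $c$ is an indeterminate, the function field of this curve over $F(c)$ is
$F(V)(t_1)$, which is purely transcendental over $F(V)$.  Thus the generic curve is $C$-free, and
Lemma \ref{hilb} applies.
\end{proof}

\begin{lem}
\label{gentype}
Assume Conjecture \ref{BL}.  Let $Z$ be a geometrically integral variety of general type and positive
dimension over $F(t)$.  There is an $e \ge 1$ with the following property.  For every $c \in F$ there is an
$e' \ge 1$ such that, for all but finitely many $c' \in F$, the $F$-points are not Zariski dense in the total
space of the base change of $Z$ by
$$
t = t_1^e + c, \qquad t_1 = t_2^{e'} + c'.
$$
\end{lem}

\begin{proof}
It is enough to show that over $\bar F$ the total space dominates a variety of general type and positive
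dimension, since Conjecture \ref{BL} can then be applied over a field of definition.  So we work over $\bar F$.

By the semistable reduction theorem \cite[Chapter II]{kkms} there is an $e$ such that, after adjoining an
$e$-th root of a local parameter at $t = \infty$, the variety $Z$ has a smooth projective birational model whose
fiber at $\infty$ is reduced with normal crossings.  The choice of parameter does not matter, since all
choices give the same extension of the henselization.  We take $1/(t-c)$, and obtain such a model
$\pi : \cZ \to \bP^1$ over the $t_1$-line.

Let $\omega$ be the relative canonical class of $\pi$, and let $\Phi$ be the class of a fiber.
By Kawamata's semipositivity theorem \cite[Theorem 1]{kaw}, for every $m \ge 1$ the bundle $\pi_*\O(m\omega)$
is a direct sum of line bundles of nonnegative degree.

Suppose first that all these bundles are trivial.  Then the canonical ring of the generic fiber is
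$\bigoplus_m H^0(\cZ,\O(m\omega)) \otimes \bar F(t_1)$, so its pluricanonical images are defined over $\bar F$.
Hence $\cZ$ is birational to $Z_0 \times \bP^1$, with $Z_0$ of general type and $\dim Z_0 = \dim Z$.
Every further base change dominates $Z_0$.

Otherwise $m\omega - \Phi$ is effective for some $m$.  The generic fiber has general type, so
$\omega + b\Phi$ is big for some integer $b > 0$.  Put $n := (b+1)m + 1$.  Then
$$
n\omega - \Phi = (b+1)(m\omega - \Phi) + (\omega + b\Phi)
$$
is big.  Take $e' := 2n$, suppose $\pi$ is smooth above $c'$, and let $\rho : \cZ' \to \cZ$ be the
base change by $t_1 = t_2^{e'} + c'$.  The variety $\cZ'$ is smooth away from $t_2 = \infty$.  Along that fiber
it has local equations $x_1 \cdots x_j = y^{e'}$.  These singularities are toric and Gorenstein, hence
canonical.  The canonical class of $\cZ'$ is $\rho^*\omega$ minus two fibers, which is $\Q$-linearly equivalent to
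$$
\rho^*\bigl(\omega - \tfrac{2}{e'}\Phi\bigr) = \tfrac1n\,\rho^*(n\omega - \Phi).
$$
This is big, so $\cZ'$ has general type.
\end{proof}

Given a triple, let $X := \Res_{F(V)/F(t)}\,C$ be the Weil restriction.  It extends to a family over the
locus where $\phi$ is \'etale, with fibers $X_a = \Res_{\phi^{-1}(a)/F}\,C$, and it is compatible with the
base changes of Lemma \ref{subst}.  We have
\begin{equation}
\label{sections}
X(F(t)) = C(F(V)) = C(F),
\end{equation}
and we regard $C(F)$ as a subset of every $X_a(F)$.  For a closed subset $Z \subset X$, write $Z_a$ for the
fiber of its closure.

Geometrically $X$ is a power of $C$.  So it embeds in an abelian variety and contains no translate of a
nonzero abelian subvariety.  By Ueno's theorem \cite[Theorem 10.9]{ueno}, all of its geometrically integral
subvarieties have general type.

\begin{prop}
\label{induct}
Assume Conjecture \ref{BL}.  For every triple $(V,\phi,\M)$ and every closed subset $Z \subset X$, there are
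infinitely many $a \in \O_F$ such that $t = a$ is inert in $\M/F(t)$ and $Z_a(F) \subset C(F)$.
\end{prop}

\begin{proof}
We treat all triples at once, by induction first on $\dim Z$ and then on the number of geometric components of
that dimension.  We are free to enlarge $\M$, and to discard finitely many $a$.

Suppose $Z$ is finite.  Enlarge $\M$ to contain the residue fields of the points of $Z$.  By Hilbert's
irreducibility theorem infinitely many $a \in \O_F$ are inert in $\M$.  For almost all of these, the points of
$Z$ of degree greater than $1$ contribute nothing to $Z_a(F)$.  The points of degree $1$ lie in $C(F)$, by
\eqref{sections}.

Now let $Z_1$ be an irreducible component of $Z$ of maximal positive dimension.  Suppose $Z_1$ is not
geometrically irreducible.  Then its smooth locus maps to the spectrum of a proper finite extension of $F(t)$,
and we enlarge $\M$ to contain that extension.  For almost all inert $a$, the $F$-points of $Z_{1,a}$ then lie in
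the specialization of the singular locus of $Z_1$.  Replace $Z_1$ by its singular locus and use induction.

Finally suppose $Z_1$ is geometrically irreducible.  Choose $e, c, e', c'$ in turn, with $c, c' \in \O_F$, so
that Lemma \ref{gentype} applies to $Z_1$ and Lemma \ref{subst} applies to both substitutions.  We obtain a
triple over the $t_2$-line, with $t = P(t_2)$ for a nonconstant $P \in \O_F[t_2]$.  By Lemma \ref{gentype}, the
base change of $Z_1$ has a proper closed subset $Z_1'$ such that $Z_{1,P(b)}(F) = Z'_{1,b}(F)$ for almost all
$b \in F$.  Replace $Z_1$ by $Z_1'$ in the base change of $Z$.  By induction there are infinitely many suitable
$b \in \O_F$ for the new triple, and we take $a := P(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab} in the number field case]
Take $\phi := -1/\psi_1$, with $\psi_1$ as in Proposition \ref{family}, and $\M := F(U')$.
For $a \in \O_F$ the divisor $\phi^*(a)$ is $D_{(a,0,\ldots,0)}$.  Apply Proposition \ref{induct} with $Z = X$.
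Since $a$ is inert in $\M$, this divisor is a single point $x$ and the fiber of $U'$ above $x$ is connected.
Moreover $C(F(x)) = X_a(F) = C(F)$, so $F(x)$ is stable.  This is \eqref{goal}.
\end{proof}

\section{Axioms}
\label{ax}

We return to treating both cases together.  Fix a standard computable presentation of $\bar F_0$, and a
$C$-closed field $K \subset \bar F_0$.  No conjecture is used in this section.

Let ACVF be the theory of algebraically closed, nontrivially valued fields, in the language of rings with a
relation $|x| \le |y|$.  Every valued field embeds in a model of ACVF, and ACVF has effective elimination of
quantifiers (see \cite{rob}).

Extend the language of rings by constants for the elements of $K$, and by a predicate $\Box\theta(x)$ for each
quantifier-free formula $\theta(x)$ in the language of valued fields.  In $K$, we interpret $\Box\theta(a)$ to
mean that $\theta(a)$ holds at every place.  These predicates are a variant of the radical relations of Prestel
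and Schmid \cite{ps1}.  The ring $\O_K$ is defined by $\Box(|x| \le 1)$.

The truth of $\Box\theta(a)$ can be computed from $a$.  Indeed, in a global field containing $a$, there are only
finitely many primes at which a nonzero term of $\theta(a)$ is not a unit.  At all other primes $\theta(a)$ has
the same truth value as at the trivial place.

\begin{defn}
Let $T_K$ be the theory with the following axioms.
\begin{itemize}
\item[(A1)]
The axioms for perfect fields; the atomic and negated atomic sentences true in $K$; and, for each polynomial
over $K$ in one variable with no root in $K$, the statement that it has no root.
\item[(A2)]
The only points of $C$ are those of $C(F_0)$.
\item[(A3)]
If $\theta_1 \wedge \cdots \wedge \theta_m \to \theta$ holds in all valued fields, where $m \ge 0$ and the
formulas are applied to arbitrary tuples of variables, then
$\Box\theta_1 \wedge \cdots \wedge \Box\theta_m \to \Box\theta$.  If $\theta$ is in the language of rings, then
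$\theta \to \Box\theta$.  If $\Box\theta$ holds, then $\theta$ holds for the trivial valuation.
\item[(A4)]
Every $C$-free Skolem datum in plane form has a solution.
\end{itemize}
\end{defn}

We have to explain (A4).  A datum is in {\em plane form} if $U$ is given by $P(X,Y) = 0 \ne Q(X,Y)$ with $P$
absolutely irreducible, the $f_i$ are polynomials in $X$, $Y$, $1/Q$, and $U'$ is defined by a monic polynomial $G$
with coefficients of the same kind.  There is one axiom for each choice of the degrees and of
$\theta_0,\ldots,\theta_r$, and it is quantified over the tuple $c$ of all coefficients.  We check that it can be
written down effectively as a first-order sentence.

The geometric requirements on $U$, $f$ and $U' \to U$ are expressed by elimination of quantifiers for
algebraically closed fields.  To say that $U'$ is connected is to say that $G$ has no proper monic factor over
the function field of $U$.  The coefficients of such a factor are functions of computably bounded degree.
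By Lemma \ref{maps}(i), $C$-freeness likewise asserts that certain functions of computably bounded degree do not
exist.  If $d = \deg P$, a function $u$ of degree at most $\delta$ is a ratio of polynomials in $X,Y$ of degree at
most $b := d + \delta$.  To see this, note that the pairs $(R_1,R_2)$ of such polynomials modulo $P$ form a space of
dimension $2bd - d(d-3)$, while the functions $R_1 + uR_2$ lie in a space of dimension at most $bd + \delta + 1$.
So both properties are first-order.

Let $\theta_j^*(c)$ be a quantifier-free formula equivalent in ACVF to
$$
\exists x \in U\;\bigl(\theta_0(f(x)) \wedge \theta_j(f(x))\bigr).
$$
We express parts (b) and (c) of Definition \ref{datum} by
\begin{equation}
\label{local}
\Box\theta_0^*(c), \qquad \neg\Box\neg\theta_j^*(c) \quad (1 \le j \le r).
\end{equation}
In $K$ this has the intended meaning, because a quantifier-free formula has the same truth value at the trivial
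place as at some nontrivial place.  Finally, a solution is a point $x \in U$ such that $\Box\theta_0(f(x))$ holds,
$\neg\Box\neg\theta_j(f(x))$ holds for every $j \ge 1$, and the specialization of $G$ at $x$ is irreducible.

Thus $K$ is a model of $T_K$, and the axioms can be listed using an oracle for the set $K \subset \bar F_0$.

\begin{prop}
\label{complete}
The theory $T_K$ is complete.  Consequently $\O_K$ is decidable relative to an oracle for the set $K$.
\end{prop}

\begin{proof}
Let $M$ and $N$ be $\aleph_1$-saturated models.  Consider the isomorphisms over $K$, preserving all the
predicates $\Box\theta$, between countable subfields that are algebraically closed in $M$ and in $N$ respectively.
By (A1) the identity map of $K$ is one of them.  We will show that they form a back-and-forth system, so that
$M$ and $N$ are elementarily equivalent.

Use one such isomorphism to regard a field $A$ as a subfield of both $M$ and $N$.  Let $b \in M - A$, and let $A'$
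be the algebraic closure of $A(b)$ in $M$.  The fields $A$ and $A'$ are perfect, and $A'$ and $N$ are regular
extensions of $A$.  By symmetry it is enough to find an $A$-embedding $A' \to N$ that preserves the predicates and
their negations, and under which irreducible polynomials remain irreducible.  By saturation it is enough to meet
finitely many of these requirements, involving finitely many elements of $A'$.

These elements, together with $b$, generate the function field of a curve $U$ over $A$, which we take in plane
form.  Let $\xi \in U(M)$ be its generic point.  Shrink $U$ so that the elements are regular, and so that all the
nonzero polynomial expressions in them that occur in the requirements are units $f_1,\ldots,f_n$.  Evaluation at any
$x \in U(N)$ then meets the requirements that are equations or inequations.  By (A3), the requirements on the
predicates take the form
$$
\Box\theta_0(f(x)), \qquad \neg\Box\neg\theta_j(f(x)) \quad (1 \le j \le r)
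$$
for suitable conditions $\theta_j$, and they hold in $M$ for $x = \xi$.

After shrinking $U$ further, the irreducible polynomials in the requirements define connected finite \'etale covers
of $U$.  Let $U'$ be a component of their fiber product, and shrink once more so that $U'$ is defined by a monic
polynomial.  If the fiber of $U'$ above $x \in U(N)$ is connected, then all these polynomials remain irreducible
at $x$.  So we only need to check that (A4) applies in $N$ to $(U,U',f,\theta_0,\ldots,\theta_r)$.

The cover $U'$ remains connected over $N$, since $N/A$ is regular.  A nonconstant map $U \to C$ over $A$ would send
$\xi$ to a point of $C(M)$ outside $C(A)$, contrary to (A2).  So $U$ is $C$-free over $A$, and by
Lemma \ref{maps}(iii) it is $C$-free over $N$.  The last part of (A3), applied to $\Box\theta_0(f(\xi))$, shows that
$\theta_0(1,\ldots,1)$ is true.

In every valued field, if $x \in U$ and $\theta_0(f(x))$ holds, then $\theta_0^*(c)$ holds, and $\neg\theta_j^*(c)$
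implies $\neg\theta_j(f(x))$.  Taking $x = \xi$ and using (A3), we see that \eqref{local} holds in $M$.  The
coefficients $c$ lie in $A$, so \eqref{local} also holds in $N$.  Hence (A4) applies, and $T_K$ is complete.

A complete theory is decidable relative to any oracle that can list its axioms.  Since $\O_K$ is definable in
our language, the second assertion follows.
\end{proof}

\section{Proofs of Theorems \ref{mainF} and \ref{mainN}}

\begin{prop}
\label{build}
In the number field case assume Conjecture \ref{BL}.  There is a $C$-closed field $K \subset \bar F_0$ that is
computable from an oracle telling which finite extensions of $F_0$ are stable.
\end{prop}

\begin{proof}
List the elements $\alpha_0,\alpha_1,\ldots$ of $\bar F_0$.  Also list, each infinitely often, all tuples
$\D_0,\D_1,\ldots$ of polynomials over $\bar F_0$ and conditions that have the shape of a datum in plane form.
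We construct finite extensions $F_i \subset E_i$ of $F_0$ inside $\bar F_0$ such that $F_i$ is stable,
$\alpha_i \in E_i$, $F_i \subset F_{i+1}$, $E_i \subset E_{i+1}$, and $F_{i+1}$ is linearly disjoint from $E_i$ over
$F_i$.  Start with $E_0 := F_0(\alpha_0)$.

At step $i$, test whether $\D_i$ is a Skolem datum over $F_i$.  This can be done by elimination of quantifiers,
evaluation of \eqref{local}, and factorization of polynomials.  If it is, replace $U'$ by a component of
$U' \otimes_{F_i} E_i$.  Then search simultaneously for a nonconstant map $U \to C$ over $F_i$, and for a solution of
the modified datum over a stable finite extension of $F_i$.  The second search uses the oracle.  By
Theorem \ref{stab}, one of the searches ends.

If we find a solution $x$ over $L$, put $F_{i+1} := L$.  The fiber above $x$ is the spectrum of a field $E$ containing
$L \otimes_{F_i} E_i$.  So $L$ and $E_i$ are linearly disjoint over $F_i$, and we can embed $E$ in $\bar F_0$ over
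$LE_i$.  Put $E_{i+1} := E(\alpha_{i+1})$.  In all other cases put $F_{i+1} := F_i$ and $E_{i+1} := E_i(\alpha_{i+1})$.

The field $K := \bigcup F_i$ is stable, and it is linearly disjoint from $E_i$ over $F_i$ for every $i$.
In particular $\alpha_i \in K$ if and only if $\alpha_i \in F_i$, so $K$ is computable from the oracle.

Let $\D$ be a $C$-free Skolem datum over $K$.  Removing finitely many points from $U$ preserves parts (b) and (c)
of Definition \ref{datum}, because they concern nonempty open sets.  So we may assume that $\D$ is in plane form.
Then $\D = \D_i$ for some $i$ such that $\D$ is a $C$-free Skolem datum over $F_i$, and at step $i$ we found a solution
$x$.  The fiber above $x$ remains connected over $K$, since $K$ is linearly disjoint from $E_{i+1}$ over $F_{i+1}$.
Thus $x$ is a solution over $K$, and $K$ is $C$-closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainF}]
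A finite extension of $F_0$ is the perfect closure of the function field of a curve $Y$ over $k$.  By \eqref{odd} and
Lemma \ref{maps}(i), it is stable if and only if it does not contain $t'$ and the double cover $Y'$ has no nonconstant
odd map to $C_0$ of degree at most $q$ times the genus of $Y'$.  This can be decided by elimination of quantifiers over
$k$.  So the field $K$ of Proposition \ref{build} is computable, and $\O_K$ is decidable by Proposition \ref{complete}.
The field $K$ is perfect, and it is not large because it is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainN}]
Let $K$ be the field of Proposition \ref{build}.  It is stable, which is (i), and Proposition \ref{complete}
gives (ii).  For $n \ge 1$, consider the datum with $U = U' = \A^1 - \{0\}$, $f = (x^n,2,1)$, and the single condition
$$
\text{if $|2| < |1|$, then $|x^n| = |2|$.}
$$
It has a solution $x \in K$.  Every prime of $\Q(x)$ above $2$ has ramification index divisible by $n$, so $n$ divides
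$[\Q(x):\Q]$.  Hence $K$ is big.
\end{proof}

\section{Additional remarks}

\begin{rem}
Conjecture \ref{BL} alone already rules out defining $\Z$ in $\O_K$.  The number fields $L$ with
$C(L) \ne C(\Q)$ can be listed, so by Theorem \ref{mainN}(ii) the theory of $\O_K$ is Turing reducible to the halting
problem.  The theory of $\Z$ is not.  Therefore $\Z$ cannot be interpreted in $\O_K$, even with parameters.
\end{rem}

In \cite{mr} a field is shown not to be large by exhibiting an elliptic curve of finite rank over it.  Fehm and
Petersen \cite{fp} proved that a nonzero abelian variety of finite rank always suffices for this.  Our fields escape
that test, and they also satisfy the conclusion that Shafarevich conjectured for $\Q^{\mathrm{ab}}$.

\begin{prop}
\label{more}
Suppose $K \subset \bar\Q$ is $C$-closed.  Then:
\begin{enumerate}
\item
every nonzero abelian variety over $K$ has infinite rank,
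\item
every proper algebraic extension of $K$ is pseudo-algebraically closed, and hence large,
\item
the absolute Galois group of $K$ is free profinite of countably infinite rank.
\end{enumerate}
\end{prop}

\begin{proof}
Skolem data with $U \subset \A^1$ show that $K$ is Hilbertian.  Let $Y$ be a smooth, geometrically integral,
quasi-projective variety of positive dimension over $K$, with no nonconstant rational map to $C$.  A generic linear
section of $Y$ of dimension one has function field purely transcendental over $K(Y)$, so it is $C$-free.  By
Lemma \ref{hilb}, some smooth linear section defined over $K$ is a $C$-free curve.  Every nonempty open subset of this
curve has a $K$-point.  Applying this to open subsets of $Y$, we see that $Y(K)$ is Zariski dense.

If $Y = A \times A$ for a nonzero abelian variety $A$, the linear section has genus at least $2$.  By the
Mordell--Lang theorem \cite{mcq} it meets each subgroup of finite rank in a finite set.  This proves (i).

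Next take $Y = \Res_{L/K}\,C$, where $L/K$ is finite of degree $n > 1$.  By Lemma \ref{maps}(ii), a nonconstant map
$C^n \to C$ factors through exactly one projection.  The Galois group permutes the factors of $Y$ transitively, so no
such map is defined over $K$.  Hence $C(L) = Y(K)$ is infinite.

We have now verified the two axioms $(\mathrm{I}_C)$ and $(\mathrm{II}_C)$ of \cite[\S2]{jy} for the curve
$C - C(\Q)$.  Johnson and Ye prove that a field satisfying them has property (ii) and an $\omega$-free absolute Galois
group \cite[\S1.2]{jy}.  Since $K$ is countable, (iii) follows from Iwasawa's theorem.
\end{proof}

\begin{rem}
Conjecture \ref{BL} enters only through Lemma \ref{gentype}.  The computability of $C(L)$ is used only to recognize a
stable field once Theorem \ref{stab} has shown that one exists.  We do not know how to remove either hypothesis.
The construction depends on choosing each extension from an infinite family, so it says nothing about whether
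$\Q^{\mathrm{ab}}$ or the cyclotomic $\hat\Z$-extension of $\Q$ is large.
\end{rem}

\begin{thebibliography}{99}

\bibitem{al}
L.~Alp\"oge, B.~Lawrence, Conditional algorithmic Mordell, arXiv:2408.11653.

\bibitem{bres}
G.~Bresciani, A higher dimensional Hilbert irreducibility theorem, arXiv:2101.01090.

\bibitem{darniere}
L.~Darni\`ere, Pseudo-algebraically closed rings, {\em Manuscripta Math.} {\bf 105} (2001), 13--46.

\bibitem{weil2}
P.~Deligne, La conjecture de Weil II, {\em Publ. Math. IH\'ES} {\bf 52} (1980), 137--252.

\bibitem{vdd}
L.~van den Dries, Elimination theory for the ring of algebraic integers,
{\em J. Reine Angew. Math.} {\bf 388} (1988), 189--205.

\bibitem{dm}
L.~van den Dries, A.~Macintyre, The logic of Rumely's local-global principle,
{\em J. Reine Angew. Math.} {\bf 407} (1990), 33--56.

\bibitem{fp}
A.~Fehm, S.~Petersen, On the rank of abelian varieties over ample fields,
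{\em Int. J. Number Theory} {\bf 6} (2010), 579--586.

\bibitem{jr}
M.~Jarden, A.~Razon, Rumely's local global principle for algebraic P$\mathcal S$C fields over rings,
{\em Trans. Amer. Math. Soc.} {\bf 350} (1998), 55--85.

\bibitem{jy}
W.~Johnson, J.~Ye, Curve-excluding fields, arXiv:2303.06063.

\bibitem{jou}
J.-P.~Jouanolou, {\em Th\'eor\`emes de Bertini et applications}, Progr. Math. {\bf 42}, Birkh\"auser (1983).

\bibitem{katz}
N.~Katz, {\em Rigid local systems}, Ann. of Math. Studies {\bf 139}, Princeton Univ. Press (1996).

\bibitem{kaw}
Y.~Kawamata, Kodaira dimension of algebraic fiber spaces over curves,
{\em Invent. Math.} {\bf 66} (1982), 57--71.

\bibitem{kkms}
G.~Kempf, F.~Knudsen, D.~Mumford, B.~Saint-Donat, {\em Toroidal embeddings I},
Lecture Notes in Math. {\bf 339}, Springer (1973).

\bibitem{mr}
B.~Mazur, K.~Rubin, Big fields that are not large,
{\em Proc. Amer. Math. Soc. Ser. B} {\bf 7} (2020), 159--169.

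\bibitem{mrs1}
B.~Mazur, K.~Rubin, A.~Shlapentokh, Defining $\Z$ using unit groups, {\em Acta Arith.} {\bf 214} (2024).

\bibitem{mrs2}
B.~Mazur, K.~Rubin, A.~Shlapentokh, The first-order theory of the ring of integers of any abelian
extension of $\Q$ is undecidable, arXiv:2611.19103.

\bibitem{mcq}
M.~McQuillan, Division points on semi-abelian varieties, {\em Invent. Math.} {\bf 120} (1995), 143--159.

\bibitem{mb}
L.~Moret-Bailly, Groupes de Picard et probl\`emes de Skolem II,
{\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 22} (1989), 181--194.

\bibitem{pop}
F.~Pop, Embedding problems over large fields, {\em Ann. of Math.} {\bf 144} (1996), 1--34.

\bibitem{ps1}
A.~Prestel, J.~Schmid, Existentially closed domains with radical relations,
{\em J. Reine Angew. Math.} {\bf 407} (1990), 178--201.

\bibitem{ps2}
A.~Prestel, J.~Schmid, Decidability of the rings of real algebraic and $p$-adic algebraic integers,
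{\em J. Reine Angew. Math.} {\bf 414} (1991), 141--148.

\bibitem{rob}
A.~Robinson, {\em Complete theories}, North-Holland (1956).

\bibitem{rumely}
R.~Rumely, Arithmetic over the ring of all algebraic integers,
{\em J. Reine Angew. Math.} {\bf 368} (1986), 127--133.

\bibitem{samuel}
P.~Samuel, {\em Lectures on old and new results on algebraic curves}, Tata Institute (1966).

\bibitem{ueno}
K.~Ueno, {\em Classification theory of algebraic varieties and compact complex spaces},
Lecture Notes in Math. {\bf 439}, Springer (1975).

\bibitem{ann}
{\em On Serre's uniformity question and the Bombieri--Lang conjecture}, preprint, arXiv:2612.13015.

\end{thebibliography}

\end{document}
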